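# A short proof of regularity and strict separation for planar minimizers with a singular potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauman and Phillips proved that, in two dimensions, minimizers of a quasilinear elastic energy with a singular semiconvex potential are of class $C^{2,\delta}$ and stay locally away from the boundary of the constraint set. We give a short proof of the full theorem. Until separation is established, the only competitors are convex combinations of the minimizer with a constant or with one of its translates. They show that the convex part of the potential, evaluated along the minimizer, has a Hessian bounded below by an integrable function. In the plane, such a function is locally bounded. This estimate requires neither smoothness nor blow-up of the potential.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be bounded and open, and let $K\subset\mathbb R^q$, $q\ge1$, be bounded, open and convex. Consider

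$$
J[u]=\int_\Omega \big(F(u,Du)+f(u)\big)\,dx,\qquad u\in H^1(\Omega;\overline K),
$$

under the following hypotheses.

**(F)** For $v\in\overline K$ and $P\in\mathbb R^{q\times2}$,
$$F(v,P)=A(v)P\cdot P+B(v)\cdot P,\qquad A(v)P\cdot P\ge\lambda|P|^2,$$
where $\lambda>0$ and the entries of $A$ and $B$ have $C^2(\overline K)$ norm at most $M_2$. Without changing $F$, we take the linear map $A(v)$ to be symmetric.

**(f)** We have $f\in C^2(K)$ and $D^2f\ge-MI$ on $K$, with $M\ge0$. Moreover $f(v)\to\infty$ as $v\to\partial K$, and $f=\infty$ outside $K$.

A *finite energy minimizer* is a map $u\in H^1(\Omega;\overline K)$ such that $J[u]<\infty$ and $J[u]\le J[z]$ whenever $z\in H^1(\Omega;\overline K)$ and $z-u\in H^1_0$. The motivating example is the Landau–de Gennes energy with the Ball–Majumdar potential [1].

**Theorem 1** (Bauman–Phillips [3, Theorem 1.1]). *Assume (F) and (f), and let $u$ be a finite energy minimizer. Then $u\in C^{2,\delta}_{\rm loc}(\Omega)$ for all $0<\delta<1$, $u(\Omega)\subset K$, and*

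$$
\operatorname{div}F_P(u,Du)-F_v(u,Du)=f_v(u)\quad\text{in }\Omega. \tag{1}
$$

*If $\Omega'\Subset\Omega$, then $\operatorname{dist}(u(\Omega'),\partial K)\ge c>0$. For the given $K$ and $f$, the constant $c$ depends only on $J[u]$, $\Omega$, $\operatorname{dist}(\Omega',\partial\Omega)$, $M_2$, $M$ and $\lambda$.*

The dependence of $c$ on the fixed potential is implicit in [3]. It cannot be removed, as the remark in Section 4 shows. The hypothesis $\partial\Omega\in C^2$ made in [3] is not needed.

### Previous results

Ball and Majumdar [1] treated the elastic density $|Du|^2$ by a maximum principle. Evans, Kneuss and Tran [5] proved partial regularity in all dimensions for convex $f$. They also proved $H^2_{\rm loc}$ regularity when $F$ is uniformly convex and independent of $u$. Bauman and Phillips [2] proved Hölder continuity in the plane, and separation from $\partial K$ for a special class of elastic energies. They obtained Theorem 1 in [3].

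For special elastic energies with constant coefficients, Geng and Tong [6] studied the contact set $u^{-1}(\partial K)$ in three dimensions. Liu and Xu [10] recently showed that, for the gradient flow with constant elastic coefficients, the planar contact set is empty at almost every time. Their argument uses specific properties of the Ball–Majumdar potential.

To my knowledge, the only previous proof of Theorem 1 in full is that of [3], which relies on [2].

### What is new

The contribution of this paper is a simpler proof. It passes through the following estimate, which holds for a larger class of potentials and is uniform over that class.

**Theorem 2.** *Assume (F). In place of (f), assume only that $f:\mathbb R^q\to(-\infty,\infty]$ is lower semicontinuous, that $f=\infty$ outside $\overline K$, and that $f+\frac M2|\cdot|^2$ is convex for some $M\ge0$. Then every finite energy minimizer $u$ belongs to $H^2_{\rm loc}(\Omega)$, and its continuous representative satisfies*

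$$
f(u(x_0))\le\min f+C\qquad\text{whenever }B_d(x_0)\subset\Omega .
$$

*The constant $C$ depends only on $q,\lambda,M,M_2,\operatorname{diam}K,|\Omega|,d$ and an upper bound for $J[u]-|\Omega|\min f$.*

The idea comes from the formal identity, for convex $g$ and a unit vector $\nu$,

$$
\partial_\nu^2\,g(u)=D^2g(u)\,\partial_\nu u\cdot\partial_\nu u+Dg(u)\cdot\partial_\nu^2u .
$$

The first term is nonnegative. If $u\in H^2$, the Euler–Lagrange equation makes the second a product of two $L^2$ functions. A one-sided $L^1$ bound on a Hessian gives a two-sided bound, and $W^{2,1}\subset L^\infty$ in the plane. We carry this out with finite differences, so $g$ is never differentiated.

The two proofs compare as follows.

| Task | In [2, 3] | Here |
|---|---|---|
| Energy decay | Harmonic replacement on a selected circle, subharmonicity of the potential, an approximation argument | Comparison with a constant, Jensen's inequality |
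| $H^2$ estimate | A family of cones in $K$, monotonicity of the potential in them, a tiling by two kinds of squares, two coupled variations, a separate case $q=1$ | One comparison with a translate, a weighted Poincaré inequality |
| Regularity off the contact set | Needed before separation, and taken from the $W^{2,p}$ theory of nonlinear systems with quadratic growth | Not needed |
| Separation | A test function in polar coordinates, a proof that almost every circle misses the contact set, a chain rule for $f(u)$ | The same translates, and $W^{2,1}\subset L^\infty$ |

Several ingredients are borrowed. Hole filling is due to Widman [12] and was applied to this functional in [2]. The weighted inequality (4), and its use with difference quotients, go back to Morrey's work on unconstrained planar problems; see [11, §5.4]. Convex combinations of translates were used in [5]. Pairing the Euler–Lagrange expression with second derivatives of $u$ in $L^2$ is also the starting point of [3, §3]. Lemma 3 combines the classical proof that a convex function has a measure as its Hessian with the embedding for functions of bounded Hessian [4].

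All of these ingredients are proved below in the form needed. Beyond basic facts about Sobolev spaces and convex functions, we quote only linear elliptic regularity, and only after separation has been proved.

## 2. A lemma on functions of two variables

**Lemma 3.** *Let $B_r\subset\mathbb R^2$ be a disc of radius $r$, and let $G,k\in L^1(B_r)$ with $k\ge0$. Suppose that $\partial_\nu^2G\ge-k$ in the sense of distributions for every unit vector $\nu$. Then, with an absolute constant $C$,*

$$
\|G\|_{L^\infty(B_{r/2})}\le C\big(r^{-2}\|G\|_{L^1(B_r)}+\|k\|_{L^1(B_r)}\big).
$$

*Proof.* By translation and scaling, assume that $B_r$ is the unit disc. The square $Q=[-\frac12,\frac12]^2$ satisfies $B_{1/2}\subset Q\subset B_{3/4}$. Mollification at a scale below $1/4$ preserves the hypothesis on $B_{3/4}$, and the $L^1(B_{3/4})$ norms of the mollified functions are bounded by the original $L^1(B_1)$ norms. So it suffices to treat smooth $G$ and $k$ on $B_{3/4}$.

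The matrix $D^2G+kI$ is positive semidefinite, so its Euclidean norm is at most its trace. Hence

$$|D^2G|\le\Delta G+4k.$$

Choose $\chi\in C_c^\infty(B_{3/4})$ with $0\le\chi\le1$ and $\chi=1$ on $Q$. Multiplying by $\chi$ and integrating by parts gives

$$
\int_Q|D^2G|\le\int G\,\Delta\chi+4\int\chi k\le C\int_{B_{3/4}}(|G|+k).
$$

The lemma now follows from the Sobolev inequality
$$\sup_Q|G|\le C\int_Q\big(|G|+|D^2G|\big).$$
We recall its proof. On a unit interval, $\sup|\psi|\le\int(|\psi|+|\psi'|)$. Applying this in each variable bounds $\sup_Q|G|$ by $\int_Q(|G|+|\partial_1G|+|\partial_2G|+|\partial_1\partial_2G|)$. The first derivatives are then removed by the one-dimensional interpolation inequality $\int|\psi'|\le C\int(|\psi|+|\psi''|)$. ∎

## 3. Proof of Theorem 2

Constants in this section depend only on the quantities listed in Theorem 2, which we call the data.

By lower semicontinuity, $f$ attains its minimum on $\overline K$. After translating the target and subtracting a constant, we may assume that $\min f=f(0)=0$. In particular, $|v|\le\operatorname{diam}K$ on $\overline K$. Put

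$$
g(v)=f(v)+\tfrac M2|v|^2,\qquad L(v,P)=F(v,P)-\tfrac M2|v|^2+C_0 .
$$

Then $g$ is convex and lower semicontinuous, $g\ge f\ge0$, and $u$ minimizes $\int(L(u,Du)+g(u))$. Choose $C_0$ so large that

$$
C^{-1}(1+|P|^2)\le L(v,P)\le C(1+|P|^2)\qquad(v\in\overline K). \tag{2}
$$

Write

$$
G=g(u),\qquad e=1+|Du|^2+G,
$$

so that $\int_\Omega e\le C$. Fix $x_0$ with $B_d(x_0)\subset\Omega$, and set $R=d/3$ and $B_r=B_r(x_0)$. For any function $\psi$, let $\psi_h(x)=\psi(x+h)$.

### Step 1. Comparison with a constant

Let $y\in B_R$ and $0<\rho\le R$. Let $a\in\overline K$ be the mean of $u$ over the annulus $S=B_{2\rho}(y)\setminus B_\rho(y)$. The inequalities of Poincaré and Jensen give

$$
\int_S|u-a|^2\le C\rho^2\int_S|Du|^2,\qquad |S|\,g(a)\le\int_SG .
$$

Choose $\eta\in C_c^\infty(B_{2\rho}(y))$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho(y)$ and $|D\eta|\le2/\rho$. The competitor $z=(1-\eta)u+\eta a$ takes values in $\overline K$. On $B_{2\rho}(y)$ it satisfies

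$$
|Dz|\le\big(|Du|+2|u-a|/\rho\big)\mathbf 1_S,\qquad g(z)\le G\,\mathbf 1_S+g(a).
$$

Since $|B_{2\rho}(y)|=\frac43|S|$, minimality and (2) yield

$$
\int_{B_\rho(y)}e\le C\int_{B_{2\rho}(y)}\big(1+|Dz|^2+g(z)\big)\le C_1\int_Se .
$$

Adding $C_1\int_{B_\rho(y)}e$ to both sides gives $\int_{B_\rho(y)}e\le\theta\int_{B_{2\rho}(y)}e$, where $\theta=C_1/(1+C_1)<1$. Thus the integral of $e$ over $B_{2^{1-j}R}(y)$ is at most $C\theta^j$ for $j\ge0$. Fix $\beta\in(0,1)$ with $2^\beta\theta<1$. Summing over dyadic annuli about $y$, we get

$$
\int_{B_R}\frac{e(x)}{|x-y|^\beta}\,dx\le C\sum_{j\ge0}(2^{-j}R)^{-\beta}\theta^j\le C\qquad(y\in B_R). \tag{3}
$$

This implies the weighted Poincaré inequality

$$
\int e\,|\psi|^2\le Cr^\beta\int|D\psi|^2\qquad\text{for }\psi\in H^1_0(B_r;\mathbb R^q),\quad 0<r\le R. \tag{4}
$$

Indeed, let $\psi\in C_c^\infty(B_r;\mathbb R^q)$ and $x\in B_r$. Integration along rays from $x$ gives $|\psi(x)|\le\frac1{2\pi}\int|D\psi(y)|\,|x-y|^{-1}dy$. By Cauchy–Schwarz,

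$$
|\psi(x)|^2\le\int_{B_r}\frac{dy}{|x-y|^{2-\beta}}\int_{B_r}\frac{|D\psi(y)|^2}{|x-y|^\beta}\,dy\le Cr^\beta\int_{B_r}\frac{|D\psi(y)|^2}{|x-y|^\beta}\,dy .
$$

Multiply by $e(x)$, integrate over $B_r$ and use (3). This proves (4) for smooth $\psi$. Density and Fatou's lemma give the general case.

### Step 2. A variational inequality

Let $U\subset\Omega$ be a disc, let $z\in H^1(U;\overline K)$ satisfy $g(z)\in L^1(U)$, and let $0\le\eta\in C_c^\infty(U)$. Put $\phi=\eta(z-u)$. For small $t>0$, the map $u+t\phi$ is pointwise a convex combination of $u$ and $z$. It is therefore a competitor, and

$$g(u+t\phi)-g(u)\le t\eta\,\big(g(z)-g(u)\big).$$

Insert this in the minimality inequality, divide by $t$ and let $t\downarrow0$. We obtain

$$
\int\Big(L_P(u,Du)\cdot D\phi+L_v(u,Du)\cdot\phi+\eta\,\big(g(z)-g(u)\big)\Big)\ge0 . \tag{5}
$$

Dominated convergence applies because $\phi\in H^1\cap L^\infty$, $|L_P|\le C(1+|P|)$ and $|L_v|\le C(1+|P|^2)$.

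### Step 3. Comparison with a translate gives $u\in H^2$

Let $0<r\le R/3$ and $|h|<r$, and put $w=u_h-u$. Choose $\zeta\in C_c^\infty(B_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r$ and $|D\zeta|\le2/r$.

The translate $u_h$ is a minimizer on $\Omega-h\supset B_{2r}$. Apply (5) to $u$ with $z=u_h$, and to $u_h$ with $z=u$, both times with $\eta=\zeta^2$. When we add the two inequalities, the terms containing $g$ cancel, leaving

$$
\int\big(X\cdot D(\zeta^2w)+Y\cdot\zeta^2w\big)\le0, \tag{6}
$$

where
$$X=L_P(u_h,Du_h)-L_P(u,Du),\qquad Y=L_v(u_h,Du_h)-L_v(u,Du).$$

By (F), we have $L_P=2A(v)P+B(v)$, $|L_{vP}|\le C(1+|P|)$ and $|L_{vv}|\le C(1+|P|^2)$. Since $\overline K$ is convex, it follows, with $V=1+|Du|+|Du_h|$, that

$$
|X-2A(u)Dw|\le CV|w|,\qquad |Y|\le C\big(V|Dw|+V^2|w|\big).
$$

Let $Z=(\zeta V+|D\zeta|)\,|w|$, which is in $L^2$ because $w$ is bounded. Substitute $D(\zeta^2w)=\zeta^2Dw+2\zeta\,w\otimes D\zeta$ in (6). Ellipticity and the last two bounds give

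$$
2\lambda\int\zeta^2|Dw|^2\le C\int\big(\zeta|Dw|\,Z+Z^2\big).
$$

By Young's inequality, $\int\zeta^2|Dw|^2\le C\int Z^2$. Since $|D(\zeta w)|\le\zeta|Dw|+Z$ and $V^2\le3(e+e_h)$, we conclude that

$$
\int|D(\zeta w)|^2\le C\int(e+e_h)\,|\zeta w|^2+\frac C{r^2}\int_{B_{2r}}|w|^2 .
$$

For the first term on the right, apply (4) to $\zeta w$ and to $(\zeta w)_{-h}$, both of which lie in $H_0^1(B_{3r})$. For the second, use $\int_{B_{2r}}|w|^2\le|h|^2\int_{B_{3r}}|Du|^2$. Thus

$$
\int|D(\zeta w)|^2\le C_2\,r^\beta\int|D(\zeta w)|^2+Cr^{-2}|h|^2,
$$

with constants independent of $r$ and $h$.

Now fix $r\le R/3$, depending only on the data, so that $C_2r^\beta\le\frac12$. Absorbing the first term gives $\int_{B_r}|Du_h-Du|^2\le C|h|^2$ for all $|h|<r$. Hence $u\in H^2(B_r)$. By the Sobolev embeddings, $u$ is continuous on $B_r$ and

$$
\|D^2u\|_{L^2(B_r)}+\|Du\|_{L^4(B_r)}\le C. \tag{7}
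$$

### Step 4. The same translates bound the potential

The coefficients $A$ and $B$ are Lipschitz on $\overline K$, so (7) shows that $L_P(u,Du)\in H^1(B_r)$. The function

$$
\xi=\operatorname{div}L_P(u,Du)-L_v(u,Du)
$$

satisfies $|\xi|\le C(1+|Du|^2+|D^2u|)$, and therefore $\|\xi\|_{L^2(B_r)}\le C$. For $0\le\eta\in C_c^\infty(B_r)$, integration by parts turns (5) into

$$
\int\eta\,\big(g(z)-G\big)\ge\int\eta\,\xi\cdot(z-u).
$$

Let $\nu$ be a unit vector and let $t>0$ be small. Take $z=u_{t\nu}$ and $z=u_{-t\nu}$, add, and divide by $t^2$. After a change of variables on the left,

$$
\int G\,\frac{\eta_{t\nu}+\eta_{-t\nu}-2\eta}{t^2}\ \ge\ \int\eta\,\xi\cdot\frac{u_{t\nu}+u_{-t\nu}-2u}{t^2}.
$$

As $t\to0$, the quotient on the left converges uniformly to $\partial_\nu^2\eta$. The quotient on the right converges to $\partial_\nu^2u$ in $L^2(\operatorname{supp}\eta)$. Hence, in the sense of distributions on $B_r$,

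$$
\partial_\nu^2G\ \ge\ \xi\cdot\partial_\nu^2u\ \ge\ -k,\qquad k=|\xi|\,|D^2u|.
$$

Both $G$ and $k$ have $L^1(B_r)$ norm at most $C$. By Lemma 3, $G\le C$ almost everywhere in $B_{r/2}$. Since $u$ is continuous, $G=g\circ u$ is lower semicontinuous, so the bound holds at every point of $B_{r/2}$. In particular,

$$f(u(x_0))\le G(x_0)\le C.$$

The disc $B_d(x_0)\subset\Omega$ was arbitrary, so Theorem 2 is proved. ∎

## 4. Proof of Theorem 1

**Separation.** Hypothesis (f) implies the hypotheses on $f$ in Theorem 2. Given $\Omega'\Subset\Omega$, apply that theorem with $d=\operatorname{dist}(\Omega',\partial\Omega)$. It gives

$$u(\Omega')\subset\Sigma:=\{f\le\min f+C\}.$$

By (f), $\Sigma$ is a compact subset of $K$. Thus $c=\operatorname{dist}(\Sigma,\partial K)$ is positive and has the stated dependence. In particular, $u(\Omega)\subset K$.

**The equation.** Let $\phi\in C_c^\infty(\Omega;\mathbb R^q)$. For small $|t|$, the values of $u+t\phi$ on $\operatorname{supp}\phi$ lie in a fixed compact subset of $K$. Differentiating $J[u+t\phi]$ at $t=0$ gives (1) in the weak sense. We write it as

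$$
\operatorname{div}\big(2A(u)Du\big)=b,\qquad b=F_v(u,Du)+f_v(u)-\operatorname{div}B(u). \tag{8}
$$

Here $b$ is a polynomial of degree at most two in $Du$, whose coefficients are $C^1$ functions of $u\in K$.

**Regularity.** Fix $0<\delta<1$. We use two standard linear results.

1. *Schauder regularity for systems* ([7, Ch. III], [8, §5.4]). Let $m\in\{0,1\}$. Suppose that $\mathcal A,\Phi\in C^{m,\delta}_{\rm loc}$ and $\mathcal A(x)P\cdot P\ge\lambda|P|^2$. Then every $H^1_{\rm loc}$ weak solution of $\operatorname{div}(\mathcal A\,Du)=\operatorname{div}\Phi$ belongs to $C^{m+1,\delta}_{\rm loc}$.

2. *Newtonian potentials* ([9, Lemma 4.4 and Theorem 9.9], with the Sobolev embedding). On a disc, let $\Phi$ be the gradient of the Newtonian potential of $b$, so that $\operatorname{div}\Phi=b$. If $b\in L^{2/(1-\delta)}$, then $\Phi\in C^{0,\delta}_{\rm loc}$. If $b\in C^{0,\delta}$, then $\Phi\in C^{1,\delta}_{\rm loc}$.

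Since $u\in H^2_{\rm loc}$ and the dimension is two, $u\in C^{0,\delta}_{\rm loc}$ and $Du\in L^p_{\rm loc}$ for all $p<\infty$. Hence $A(u)\in C^{0,\delta}_{\rm loc}$ and $b\in L^p_{\rm loc}$ for all $p<\infty$. Applying the two results to (8) with $m=0$ gives $u\in C^{1,\delta}_{\rm loc}$.

It follows that $A(u)\in C^{1,\delta}_{\rm loc}$ and $b\in C^{0,\delta}_{\rm loc}$. Applying them again with $m=1$ gives $u\in C^{2,\delta}_{\rm loc}(\Omega)$, and (1) holds classically. ∎

**Remark.** The bound in Theorem 2 is uniform in $f$, but the distance $c$ in Theorem 1 must depend on $f$. Take $K=(-1,1)$, $F=|P|^2$ and $\varphi(v)=(1-v^2)^{-1}$. For $a\in K$, let

$$f(v)=\varphi(v)-\varphi(a)-\varphi'(a)(v-a).$$

Then (f) holds with $M=0$, and $u\equiv a$ is a minimizer with $J[u]=0$, however close $a$ is to $\partial K$.
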